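\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\dvol}{\mathrm{dvol}}

\title{A short proof of Wehrheim's deformation theorem\\ for toric vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Wehrheim proved that switching off the coupling constant in the symplectic
vortex equations of a linear torus action is a homotopy of regular moduli
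problems, which in genus zero ends at a toric orbifold. We prove this theorem
in full generality from one integration by parts and the linear $L^2$ theory
of $\Delta$ and $\dbar$ on a closed surface. The original proof uses the
maximum principle, Uhlenbeck compactness, the local slice theorem and a
regularity theorem for weak solutions; none of these is needed. As a
supplement we show that the homotopy is a product near its zero set.
\end{abstract}

\section{The theorem}

Let $T=\ft/\Lambda$ be an oriented torus of dimension $r$, and identify
$\ft^*$ with $\ft$ by an inner product. Given weights
$w_1,\dots,w_N\in\Lambda^*$, put
\[
\hat\xi=2\pi\operatorname{diag}\bigl(\langle w_\nu,\xi\rangle\bigr),\qquad
\rho(\exp\xi)=e^{-i\hat\xi},\qquad
\mu(z)=\pi\sum_\nu|z_\nu|^2w_\nu
\]
for $\xi\in\ft$ and $z\in\mathbb C^N$. The weights are \emph{proper} if some
$\eta\in\ft$ satisfies $\langle w_\nu,\eta\rangle\ge1$ for all $\nu$. An
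element $\tau\in\ft$ is \emph{regular} if, whenever
$\tau=\sum_{\nu\in J}c_\nu w_\nu$ with all $c_\nu>0$, the weights
$(w_\nu)_{\nu\in J}$ span $\ft$. For Hermitian vector spaces $V_\nu$, the same
formulas define an action on $V=\bigoplus V_\nu$ with moment map $\mu_V$. The
associated toric orbifold is $X_{V,\tau}=\mu_V^{-1}(\tau)/T$.

Let $\Sigma$ be a closed connected Riemann surface of genus $g$, with a
conformal metric of area $|\Sigma|$. For a function $F$ on $\Sigma$, write
$\overline F$ for its mean and $F^\circ=F-\overline F$. Write $W^m$ for the
Sobolev space $W^{m,2}$ and $\|\cdot\|_m$ for its norm, so that $\|\cdot\|_0$
is the $L^2$ norm. Let $W^m_\circ$ be the space of $\ft$-valued $W^m$
functions of mean zero.

Let $P\to\Sigma$ be a principal $T$-bundle with characteristic vector
$\kappa=\int_\Sigma F_A$. The bundle $\cV=P\times_\rho\mathbb C^N$ is a sum of
Hermitian line bundles $\cL_\nu$ of degrees
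$d_\nu=\langle w_\nu,\kappa\rangle$. On $\cV$ we have
\[
d_{A+a}=d_A-i\hat a,\qquad d_A^2=-i\hat F_A,
\]
and $\dbar_A$ is the $(0,1)$-part of $d_A$. A gauge transformation
$\gamma:\Sigma\to T$ sends a pair $(u,A)$, consisting of a section of $\cV$
and a connection, to $(\rho(\gamma)^{-1}u,\,A+\gamma^{-1}d\gamma)$.

Fix $k\ge3$ and $p_0\in\Sigma$. Let $\mathcal A$ be the space of $W^k$
connections, and $\mathcal G_0$ the group of $W^{k+1}$ gauge transformations
with $\gamma(p_0)=1$. Put
\begin{gather*}
\cF=W^{k-1}(\Lambda^{0,1}T^*\Sigma\otimes\cV)\oplus W^{k-1}_\circ\oplus\ft,\\
\cB=\bigl(W^k(\cV)\times\mathcal A\bigr)/\mathcal G_0,\qquad
\cE=\bigl(W^k(\cV)\times\mathcal A\times\cF\bigr)/\mathcal G_0 .
\end{gather*}
The torus acts on $\cB$ and $\cE$ through its action $\rho$ on $\cV$. For
$\eps\in[0,1]$ consider the equivariant section
\[
\cS_\eps(u,A)=\Bigl(\dbar_Au,\ \ *F_A-\frac{\kappa}{|\Sigma|}
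+\eps\,\mu(u)^\circ,\ \ \overline{\mu(u)}-\tau\Bigr)
\]
of $\cE\to\cB$. Let $\cM_\eps=\cS_\eps^{-1}(0)$ and
$\cM=\{(\eps,x):x\in\cM_\eps\}\subset[0,1]\times\cB$. The equation $\cS_1=0$
is the pair of vortex equations
\[
\dbar_Au=0,\qquad *F_A+\mu(u)=\kappa/|\Sigma|+\tau,
\]
with the second one split into its part of mean zero and its mean.

\begin{theorem}[{Wehrheim \cite[Theorem 7.3]{W}}]\label{main}
If the weights are proper and $\tau$ is regular, then
$(\cB,\cE,\cS_\eps)_{0\le\eps\le1}$ is a homotopy of regular $T$-moduli
problems in the sense of \cite{CMS}. That is:
\begin{enumerate}
\item[(i)] $\cE\to\cB$ is a smooth equivariant Hilbert space bundle over a
Hilbert manifold, $T$ acts isometrically between its fibres, and
$(\eps,x)\mapsto\cS_\eps(x)$ is smooth;
\item[(ii)] $\cM$ is compact;
\item[(iii)] $T$ acts on $\cM$ with finite stabilizers;
\item[(iv)] the linearizations of $\cS_\eps$ are Fredholm of constant index,
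and their determinant line bundle over $[0,1]\times\cB$ has a natural
$T$-invariant orientation.
\end{enumerate}
The Fredholm index minus $\dim T$ is $(N-r)(2-2g)+2\sum_\nu d_\nu$.
\end{theorem}

The \emph{vortex invariant} is the Euler class $H_T^*(\cB)\to\mathbb R$ of the
problem $\cS_1$. Let $\chi^{V,\tau}:S(\ft^*)\to\mathbb R$ be the Euler class
of the finite-dimensional problem $\mu_V-\tau:V\to\ft$, that is, integration
over $X_{V,\tau}$.

\begin{corollary}[{\cite[Theorems 7.10, 7.11, 7.15]{W}}]\label{cor}
Under the same hypotheses, let $\dim_{\mathbb C}V_\nu=\max(0,d_\nu+1-g)$.
\begin{enumerate}
\item[(a)] If $g=0$, then $\cM_0/T\cong X_{V,\tau}$.
\item[(b)] If each $d_\nu$ is negative or exceeds $2g-2$, then $\cM_0/T$ is a
fibre bundle over the Jacobian torus
$H^1(\Sigma;\ft)/H^1(\Sigma;\Lambda)$ with fibre $X_{V,\tau}$.
\item[(c)] If $g=0$, the vortex invariant of $\alpha\in S(\ft^*)$ equals
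$\chi^{V,\tau}\bigl(\alpha\prod_\nu w_\nu^{m_\nu}\bigr)$, where
$m_\nu=\max(0,-1-d_\nu)$.
\end{enumerate}
\end{corollary}

\subsection*{Previous work}

The deformation was used for weighted projective spaces by Cieliebak, Gaio,
Mundet and Salamon \cite{CGMS}. To our knowledge the only proof of
Theorem~\ref{main} is Wehrheim's. Its difficult part is (ii), which takes
seven steps \cite[\S7.2]{W}:
\begin{enumerate}
\item an $L^\infty$ curvature bound, from a computation in local charts and
the maximum principle;
\item Uhlenbeck's compactness theorem;
\item local $W^{2,2}$ estimates for $u$, and extraction of a weak $W^{1,q}$
limit;
\item smoothness of that limit modulo gauge, by the argument of
\cite[Theorem 3.1]{CGMS};
\item the local slice theorem relative to the limit, with bounds on the
resulting gauge transformations;
\item a bootstrap for the coupled elliptic system;
\item a bootstrap for the gauge transformations.
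\end{enumerate}

There are several related results. At a fixed positive coupling, the toric
description of the moduli space goes back to Morrison and Plesser \cite{MP}.
It is proved through Hitchin--Kobayashi correspondences by Okonek and Teleman
\cite{OT} and by Baptista \cite{Ba}; Miyatake \cite{Mi} gives a direct
variational proof of the correspondence. That route needs a nonlinear
existence theorem, and to reach Theorem~\ref{main} it would also need control
of the solutions as $\eps\to0$. Gonzalez and Woodward \cite{GW} treat the
analogous limit for compact targets in genus zero. Garc\'ia Lara and Speight
\cite{GLS} treat it for a single line bundle on $S^2$, starting from the
existence theorem of Bradlow \cite{Br}.

\subsection*{What is new}

The contribution of this paper is the proof. Its idea is that no pointwise
curvature bound is needed. An $L^2$ bound, which is one application of Stokes'
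theorem, already bounds the Hodge potential $f$ of the connection in the
Banach algebra $W^2$. Then $u$ is $e^{-\hat f}$ times an $L^2$-bounded section
that is holomorphic for a connection from a fixed compact family of smooth
connections. All higher bounds follow at once.

Section~\ref{compact} carries this out, and replaces the seven steps above. It
uses no charts, weak limits or $L^p$ elliptic estimates, and it quotes no
theorem about a nonlinear equation. One linear choice of gauge serves for all
of (i)--(iv) and for Corollary~\ref{cor}. No result of \cite{W} is used.

The ingredients have a history. The integration by parts is the Bogomolny
identity, and the substitution $u=e^{-\hat f}s$ is the classical complex gauge
transformation; for both see \cite{Br}. Wehrheim records the corresponding
energy identity for general targets in \cite[\S8.2]{W}, where he remarks that
its bounds do not suffice for compactness. For linear targets they do.
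Combining an energy identity with a global Coulomb gauge is familiar from
Seiberg--Witten theory \cite{KM}. The passage from energy to a $C^0$ bound on
the potential appears, for one line bundle on $S^2$, in \cite[\S3]{GLS}.

Section~\ref{product} proves a strengthening that is not in \cite{W}: near
their zero sets, the problems $\cS_\eps$ are all isomorphic. Nothing else
depends on that section.

\section{Linear tools}

We use the following textbook facts; see \cite{Ta} and
\cite[Appendices A--C]{MS}.

\begin{enumerate}
\item[(L1)] \emph{Sobolev and Rellich.} The inclusion $W^{m+1}\subset W^m$ is
compact. For $m\ge2$, the inclusion $W^m\subset C^0$ and multiplication
$W^m\times W^m\to W^m$ are bounded. Hence, by its power series,
$f\mapsto e^f$ is smooth on $W^m$ and bounded on bounded sets.

\item[(L2)] \emph{Hodge.} For $m\ge0$, the operator
$\Delta=*d{*d}:W^{m+2}_\circ\to W^m_\circ$ is an isomorphism. The space of
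$\ft$-valued $1$-forms of class $W^m$ is the topological direct sum
$\cH\oplus{*d}W^{m+1}_\circ\oplus dW^{m+1}_\circ$. Here
$\cH\cong H^1(\Sigma;\ft)$ is the space of harmonic forms. They are smooth,
and $\dim\cH=2gr$.

\item[(L3)] \emph{Cauchy--Riemann operators.} For a smooth connection $A$, the
operator $\dbar_A:W^{m+1}\to W^m$ on $\cL_\nu$ is Fredholm of complex index
$d_\nu+1-g$. Its kernel consists of smooth sections, and
$\|s\|_{m+1}\le C_m(\|\dbar_As\|_m+\|s\|_m)$. It is injective if $d_\nu<0$ and
surjective if $d_\nu>2g-2$.

\item[(L4)] \emph{Determinants.} Compact perturbations preserve the Fredholm
property and the index. The determinant lines of a continuous family of
Fredholm operators form a line bundle, which is canonically oriented if the
operators are complex linear.
\end{enumerate}

\section{Proof of Theorem \ref{main}}

\subsection{Coordinates}

Adding $*df$ to a connection adds $\Delta f$ to $*F_A$. So by (L2) there is a
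smooth connection $A_0$ with $*F_{A_0}=\kappa/|\Sigma|$. Again by (L2), every
$A\in\mathcal A$ is uniquely of the form $A_0+h+*df+d\phi$ with $h\in\cH$,
$f\in W^{k+1}_\circ$, $\phi\in W^{k+1}$ and $\phi(p_0)=0$. The gauge
transformation $\exp(-\phi)$, which depends smoothly on $A$, removes $d\phi$.
Thus every point of $\cB$ has a representative
\[
(u,h,f)\in\cC:=W^k(\cV)\times\cH\times W^{k+1}_\circ,\qquad A=A_0+h+*df .
\]

An element $\gamma\in\mathcal G_0$ takes one such representative to another
exactly when the closed form $\gamma^{-1}d\gamma$ is harmonic. These $\gamma$
form a group $\Gamma$. The map $\gamma\mapsto\gamma^{-1}d\gamma$ identifies
$\Gamma$ with the full lattice $H^1(\Sigma;\Lambda)\subset\cH$; its inverse
sends $h$ to $p\mapsto\exp\int_{p_0}^ph$. So $\Gamma$ translates $h$, fixes
$f$, and acts linearly on $u$ and on $\cF$. Therefore
\[
\cB=\cC/\Gamma\qquad\text{and}\qquad\cE=(\cC\times\cF)/\Gamma
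\]
are smooth Hilbert space bundles over the compact torus $\cH/\Gamma$. The
Sobolev norm on $\cF$ defined by $A_0+h$ is a fibre metric on $\cC\times\cF$
invariant under $\Gamma\times T$.

Write $\dbar_h=\dbar_{A_0+h}$. Since $(*df)^{0,1}=i\dbar f$, we have
\begin{equation}\label{conj}
\dbar_Au=\dbar_hu+(\dbar\hat f)u=e^{-\hat f}\,\dbar_h\bigl(e^{\hat f}u\bigr).
\end{equation}
In these coordinates
\begin{equation}\label{S}
\cS_\eps(u,h,f)=\bigl(\dbar_hu+(\dbar\hat f)u,\ \
\Delta f+\eps\,\mu(u)^\circ,\ \ \overline{\mu(u)}-\tau\bigr).
\end{equation}
By (L1) this is a continuous polynomial map $[0,1]\times\cC\to\cF$, hence
smooth. This proves (i).

\subsection{Compactness}\label{compact}

Fix a compact set $K\subset\cH$ that meets every $\Gamma$-orbit. Let
$Z\subset[0,1]\times\cC$ be the set of zeros of \eqref{S} with $h\in K$. It is
closed and maps onto $\cM$. By Rellich's theorem it suffices to bound $u$ and
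$f$ in every $W^m$, uniformly on $Z$. On $Z$ we have
\begin{equation}\label{eqs}
\dbar_Au=0,\qquad\Delta f=\eps\,(\tau-\mu(u)),\qquad\overline{\mu(u)}=\tau .
\end{equation}

\paragraph{Step 1: $f$ is bounded in $W^2$.}
Let $(\cdot,\cdot)$ be the Hermitian product on $\cV$, linear in the first
variable. Since $d_Au$ has type $(1,0)$ and
$dz\wedge d\bar z=-i|dz|^2\,\dvol$, the Leibniz rule gives
\[
i\,d(d_Au,u)=i\,(d_A^2u,u)-i\,(d_Au\wedge d_Au)
=\bigl(2\langle\mu(u),*F_A\rangle-|d_Au|^2\bigr)\,\dvol .
\]
The $1$-form $(d_Au,u)$ is of class $W^2$, so Stokes' theorem applies. Insert
$*F_A=\kappa/|\Sigma|-\eps(\mu(u)-\tau)$ and use that $\mu(u)-\tau$ has mean
zero. This gives
\[
0\le\tfrac12\|d_Au\|_0^2=\int_\Sigma\langle\mu(u),*F_A\rangle\,\dvol
=\langle\tau,\kappa\rangle-\eps\,\|\mu(u)-\tau\|_0^2 .
\]
Hence
\[
\|\Delta f\|_0^2=\eps^2\|\mu(u)-\tau\|_0^2\le\eps\,\langle\tau,\kappa\rangle .
\]
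By (L2), $f$ is bounded in $W^2$, and so also in $C^0$.

\paragraph{Step 2: $s=e^{\hat f}u$ is bounded in every $W^m$.}
Pairing the last equation of \eqref{eqs} with $\eta$ gives
$\pi\|u\|_0^2\le|\Sigma|\langle\tau,\eta\rangle$. Since $f$ is bounded in
$C^0$, the section $s$ is bounded in $L^2$. By \eqref{conj}, $\dbar_hs=0$. So
$s$ is smooth and $\dbar_{A_0}s=i\hat h^{0,1}s$. All derivatives of $h\in K$
are uniformly bounded, so (L3) for the fixed connection $A_0$ gives
$\|s\|_{m+1}\le C_m'\|s\|_m$ for every $m\ge0$.

\paragraph{Step 3: $u$ and $f$ are bounded in every $W^m$.}
Suppose $f$ is bounded in $W^m$ for some $m\ge2$. By Step~2 and (L1), so are
$u=e^{-\hat f}s$ and $\Delta f=\eps(\tau-\mu(u))$. By (L2), $f$ is then
bounded in $W^{m+2}$. Step~1 starts the induction.

\medskip
This proves (ii). It also shows that all solutions in this gauge are smooth,
so that $\cM$ does not depend on $k$, and that $\|f\|_m=O(\eps)$ uniformly for
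every $m$.

\subsection{Stabilizers}\label{stab}

The last equation of \eqref{eqs} reads
$\tau=\pi|\Sigma|^{-1}\sum_\nu\|u_\nu\|_0^2\,w_\nu$. Since $\tau$ is regular,
the weights $w_\nu$ with $u_\nu\not\equiv0$ span $\ft$. Suppose $t\in T$ fixes
the class of $(u,h,f)$. As $\Gamma$ acts freely on $\cH$, this means
$\rho(t)u=u$. So $t$ lies in the common kernel of the characters with these
weights. That kernel is a closed subgroup of $T$ with zero Lie algebra, hence
finite. This proves (iii).

\subsection{Index and orientation}\label{orient}

The derivative of \eqref{S} at any point $(u,h,f)$, in the direction
$(v,a,\xi)\in\cC$, is $(D+R)(v,a,\xi)$, where
\begin{align*}
D(v,a,\xi)&=\bigl(\dbar_hv,\ \Delta\xi,\ 0\bigr),\\
R(v,a,\xi)&=\bigl((\dbar\hat f)v+(\dbar\hat\xi-i\hat a^{0,1})u,\ \
\eps\,(d\mu(u)v)^\circ,\ \ \overline{d\mu(u)v}\bigr).
\end{align*}
By (L1), the first two components of $R$ are bounded maps into $W^k$, so
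$R:\cC\to\cF$ is compact. The operator $D$ is the direct sum of $\dbar_h$, the
isomorphism $\Delta$, and the zero map $\cH\to\ft$. Hence $D+\lambda R$ is
Fredholm for $0\le\lambda\le1$, of real index
$2\sum_\nu(d_\nu+1-g)+2gr-r$. Subtracting $r$ gives the stated number.

The family $D+\lambda R$ is $\Gamma\times T$-equivariant, so its determinants
form a $T$-equivariant line bundle over $[0,1]^2\times\cB$. At $\lambda=0$
this bundle is oriented by the complex linearity of $\dbar_h$, the complex
structure $*$ on $\cH$, and the orientation of $\ft$. All three are preserved
by $\Gamma\times T$. Transporting this orientation to $\lambda=1$ proves (iv).
\qed

\medskip
For $\eps=1$ this is the usual orientation \cite[\S4.5]{CGMS}, which is
likewise obtained by discarding the compact terms and using the same complex
structures. For the summand $\ft$ we follow the usual sign convention, under
which the problem $\mu_V-\tau:V\to\ft$ gives $X_{V,\tau}$ its complex
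orientation.

\section{Proof of Corollary \ref{cor}}

\paragraph{Parts (a) and (b).}
At $\eps=0$, the equations \eqref{eqs} say that $f=0$, $u\in\ker\dbar_h$ and
$\overline{\mu(u)}=\tau$. Give $V_{h,\nu}=\ker(\dbar_h|_{\cL_\nu})$ the
Hermitian product $|\Sigma|^{-1}\int_\Sigma(\cdot,\cdot)\,\dvol$. Then
$u\mapsto\overline{\mu(u)}$ is exactly the moment map of
$\bigoplus_\nu V_{h,\nu}$.

Under the hypothesis of (b), each $\dbar_h|_{\cL_\nu}$ is injective for all
$h$ or surjective for all $h$, by (L3). So the spaces $V_{h,\nu}$ form a
Hermitian vector bundle of rank $\max(0,d_\nu+1-g)$ over $\cH/\Gamma$. Local
unitary frames of these bundles trivialize $\cM_0/T\to\cH/\Gamma$, with fibre
$X_{V,\tau}$. This proves (b). If $g=0$, the hypothesis is automatic and
$\cH=0$, which gives (a).

\paragraph{Part (c).}
We use the basic properties of the Euler class \cite{CMS}.
\begin{itemize}
\item It is invariant under homotopies.
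\item It is natural under morphisms. A morphism is an equivariant embedding of
a neighbourhood of the zero set, covered by an equivariant bundle injection.
It must intertwine the sections, identify the zero sets, and induce
isomorphisms of the kernels and cokernels of the linearizations that preserve
the orientation of the determinant.
\item For a finite-dimensional problem $S:B\to E$ it is
$\alpha\mapsto\int_{B/T}\alpha\wedge S^*\theta$, where $\theta$ is an
equivariant Thom form supported sufficiently near the zero section.
\end{itemize}

By Theorem~\ref{main} we may replace $\cS_1$ by $\cS_0$. As $g=0$, we have
$\cB=\cC=W^k(\cV)\times W^{k+1}_\circ$. Take $V=\ker\dbar_{A_0}\subset\cC$.
Choose a complex complement $O_\nu$ to the image of $\dbar_{A_0}|_{\cL_\nu}$;
by (L3) it has dimension $m_\nu$. Put $O=\bigoplus O_\nu$. Then $\cS_0$
restricts to
\[
S=(0,\ \mu_V-\tau):V\longrightarrow O\oplus\ft,
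\]
which has the same zero set.

At a zero, each $D+\lambda R$ maps $V$ into $O\oplus\ft$. The induced map
$\cC/V\to\cF/(O\oplus\ft)$ is triangular, with invertible diagonal entries
given by $\dbar_{A_0}$ and $\Delta$. So restriction to $V$ preserves kernels
and cokernels for every $\lambda$. It preserves orientations at $\lambda=0$ by
their definition in Section~\ref{orient}, hence also at $\lambda=1$. Thus the
inclusion is a morphism from $S$ to $\cS_0$.

Finally take $\theta=\theta_O\wedge\theta_\ft$, a product of Thom forms. The
pull-back of $\theta_O$ by the zero map is the equivariant Euler class
$\prod_\nu w_\nu^{m_\nu}$ of the representation $O$. So the Euler class of $S$
sends $\alpha$ to
\[
\int_{V/T}\alpha\prod_\nu w_\nu^{m_\nu}\wedge(\mu_V-\tau)^*\theta_\ft
=\chi^{V,\tau}\Bigl(\alpha\prod_\nu w_\nu^{m_\nu}\Bigr).
\]
This proves (c). \qed

\section{Supplement: the homotopy is a product}\label{product}

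Once compactness is known, a flow argument in the style of Moser improves
``homotopic'' to ``isomorphic'', in every genus and degree.

\begin{theorem}\label{prod}
Under the hypotheses of Theorem~\ref{main}, there are an invariant open
neighbourhood $U_0\subset\cB$ of $\cM_0$ and a smooth family of equivariant
open embeddings $\Phi_\eps:U_0\to\cB$, covered by equivariant bundle
isomorphisms $\tilde\Phi_\eps$, such that
\[
\cS_\eps\circ\Phi_\eps=\tilde\Phi_\eps\circ\cS_0,\qquad
\Phi_\eps(\cM_0)=\cM_\eps\qquad(0\le\eps\le1).
\]
Both $\Phi_0$ and $\tilde\Phi_0$ are the identity. In particular, $\cM$ is
equivariantly homeomorphic to $[0,1]\times\cM_0$.
\end{theorem}

\begin{proof}
Let $U\subset\cB$ be the open set where the weights $w_\nu$ with
$u_\nu\not\equiv0$ span $\ft$. By Section~\ref{stab},
$\cM\subset[0,1]\times U$. Let $\zeta\in W^{k+1}(\Sigma,\ft)$ act by
\[
\zeta\cdot(u,h,f)=(e^{-\hat\zeta}u,\ h,\ f+\zeta^\circ).
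\]
This action commutes with $\Gamma\times T$. By \eqref{conj} it multiplies the
first component of $\cS_\eps$ by $e^{-\hat\zeta}$. The derivative of the other
two components at $\zeta=0$, in the direction $\xi$, is
\[
L\xi=\bigl(\Delta\xi-\eps\,(Q\xi)^\circ,\ -\overline{Q\xi}\bigr),\qquad
Q\xi=4\pi^2\sum_\nu|u_\nu|^2\langle w_\nu,\xi\rangle\,w_\nu .
\]

The operator $L:W^{k+1}(\Sigma,\ft)\to W^{k-1}_\circ\oplus\ft$ is a compact
perturbation of $(\Delta,0)$, so it has index zero. Suppose $L\xi=0$. Then
$\Delta\xi=\eps\,Q\xi$, so
$-\|d\xi\|_0^2=\eps\int_\Sigma\langle Q\xi,\xi\rangle\,\dvol\ge0$, and $\xi$
is constant. Now $\langle\overline{Q\xi},\xi\rangle=0$ gives
$\sum_\nu\|u_\nu\|_0^2\langle w_\nu,\xi\rangle^2=0$, which on $U$ forces
$\xi=0$. So $L$ is invertible at every point of $[0,1]\times U$.

Put $\xi=-L^{-1}(\mu(u)^\circ,0)$, and consider the differential equation
\[
\frac{d}{d\eps}(u,h,f)=(-\hat\xi u,\ 0,\ \xi^\circ)
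\]
on $U$. Its right side is smooth and equivariant. A solution has the form
$\zeta(\eps)\cdot x$, where $x$ is its initial point and $\zeta$ is the
integral of $\xi$ along it. The last two components of $\cS_\eps$ are constant
along a solution, since their derivative is $(\mu(u)^\circ,0)+L\xi=0$. The
first component is multiplied by $e^{-\hat\zeta}$.

A solution through a point of $\cM$ therefore stays in the compact set $\cM$,
and so exists on all of $[0,1]$. Let $U_0\supset\cM_0$ be the open set of
initial points at $\eps=0$ whose solutions exist on $[0,1]$. Take $\Phi_\eps$
to be the flow, and let $\tilde\Phi_\eps$ act on the three summands of $\cF$
by $(e^{-\hat\zeta},1,1)$.
\end{proof}

Theorem~\ref{prod} transfers parts (a) and (b) of Corollary~\ref{cor} to the
undeformed moduli space $\cM_1/T$. In these cases it recovers, up to
homeomorphism, the toric description known from \cite{MP,OT,Ba}.

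\end{document}
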